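\documentclass[a4paper,10pt]{article}
\usepackage{latexsym,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\def\qed{\hfill$\Box$}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lin}{\operatorname{lin}}
\def\R{\mathcal{R}}

\begin{document}
\begin{center}
{\LARGE Uniform covers of regular graphs
\medskip\\
by polynomially many perfect matchings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
A $k$-cover of a graph is a list of perfect matchings in which every edge occurs exactly $k$ times.
The Berge--Fulkerson Conjecture asserts that every bridgeless cubic graph has a $2$-cover.
No constant is known to work in place of $2$, and linear programming gives only a $k$-cover with $k \le 2^{O(n\log n)}$, where $n$ is the order.
In this paper, we prove a polynomial bound: every bridgeless cubic graph has a $k$-cover for every even $k \ge n(n+2)^3/24$.
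If the graph is cyclically $4$-edge-connected and is not the Petersen graph, then $k$ may also be odd.
Our second result determines exactly which $r$-graphs have a $k$-cover, for all $k$ above a polynomial in $n$ that does not depend on $r$.
We also show that, in the absence of nontrivial odd $r$-edge cuts, any prescribed perfect matchings extend to such a cover.
These results follow from a theorem on all matching covered graphs: there is a list of polynomially many perfect matchings whose addition turns every lattice point of the perfect matching cone into a sum of perfect matchings.
Such a list may need linearly many members.
\end{abstract}

\section{Introduction}
\label{intro}
All graphs in this paper are finite and have no loops, but parallel edges are allowed.
For $X \subseteq V(G)$, we write $\partial X$ for the set of edges joining $X$ and $\ol{X} = V(G)\setminus X$.
The cut $\partial X$ is \textit{odd} if $|X|$ is odd, and \textit{nontrivial} if $|X|, |\ol{X}| \ge 2$.
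For $r \ge 1$, an \textit{$r$-graph} is an $r$-regular graph in which every odd cut has at least $r$ edges.
Thus the $3$-graphs are the bridgeless cubic graphs.
A \textit{$k$-cover} of $G$ is a list of perfect matchings, with repetitions allowed, in which every edge of $G$ occurs exactly $k$ times.
Let $kG$ be obtained from $G$ by replacing each edge with $k$ parallel edges.
A $k$-cover of an $r$-graph $G$ has $kr$ members, and amounts to a proper edge-colouring of $kG$ with $kr$ colours.
\medskip

By K\"{o}nig's theorem, every regular bipartite graph has a $1$-cover.
Much less is known about the perfect matchings of non-bipartite regular graphs.
One way to study them is to ask which matchings extend to a perfect matching, and Fujisawa recently gave the following answer.
Here $\lambda_c(G)$ is the cyclic edge-connectivity.
An \textit{odd ear} of a vertex set $U$ is a path of odd length that meets $U$ exactly in its ends, or an odd cycle that meets $U$ in one vertex.

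\begin{thm}[Fujisawa \cite{Fu}]
Let $m \ge r \ge 3$, and let $G$ be a simple $r$-regular graph of even order with $\lambda_c(G) \ge mr-m+1$.
Let $M$ be a set of $m$ edges at pairwise distance at least $3$.
If $V(M)$ has $mr - \lceil r/2 \rceil + 1$ edge-disjoint odd ears, then some perfect matching contains $M$.
\label{fujisawa}
\end{thm}

Theorems of this kind produce one perfect matching at a time.
The central open problem in the area asks for several that fit together exactly.
The Berge--Fulkerson Conjecture \cite{Ful} states that every bridgeless cubic graph has a $2$-cover, and Seymour \cite{Se} conjectured the same for all $r$-graphs.
The Cycle Double Cover Conjecture has recently been proved (see \cite{Ou}) and the Petersen Colouring Conjecture has been disproved (see \cite{GJ}), but the Berge--Fulkerson Conjecture remains open.
It is not even known whether there is a constant $k$ such that every bridgeless cubic graph has a $k$-cover.
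\medskip

It is therefore natural to ask how large $k$ must be in terms of the order $n$.
Edmonds' description of the perfect matching polytope \cite{Ed} shows that every $r$-graph has a $k$-cover for some $k$.
For cubic graphs, Cramer's rule then gives $k \le 2^{O(n \log n)}$.
Lov\'{a}sz's theorem on the matching lattice \cite{Lo} implies that every sufficiently large even $k$ works.
The Goldberg--Seymour theorem \cite{CJZ} colours the edges of $kG$ with $kr+1$ colours for every $k$, but it does not say when the extra colour can be saved.
We know of no previous subexponential bound on $k$ that is valid for all bridgeless cubic graphs.
Our first result gives a polynomial one.

\begin{thm}
Let $G$ be a bridgeless cubic graph of order $n$, and let $k \ge n(n+2)^3/24$ be an integer.
If $k$ is even, then $G$ has a $k$-cover.
If $G$ is cyclically $4$-edge-connected and is not the Petersen graph, then $G$ has a $k$-cover regardless of the parity of $k$.
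\label{main-cubic}
\end{thm}

To state the result for all degrees, let $G$ be a connected $r$-graph of order $n \ge 4$.
If $\partial X$ is a nontrivial odd cut with exactly $r$ edges, then contracting $X$ or $\ol{X}$ to a single vertex gives two smaller $r$-graphs.
Repeat this until no such cut is left, and call the resulting graphs the \textit{pieces} of $G$; any fixed sequence of choices will do.
We say that a graph is \textit{of Petersen type} if its underlying simple graph is the Petersen graph.
For any connected graph $H$, let $d(H) = |E|-|V|+1$, where $(V,E)$ is the underlying simple graph of $H$.
Put
\[
\alpha(G) = \min\left\{\frac{r+1}{2}, \frac{n}{4}\right\}
\quad\mbox{and}\quad
k_0(G) = \frac{\alpha(G)\, n\, d(G)^3}{6}.
\]
Note that $k_0(G) \le n^8/192$ for every $r$, and that $k_0(G) = O(n^4)$ when $r$ is fixed.

\begin{thm}
Let $G$ be a connected $r$-graph of order at least $4$, and let $k \ge k_0(G)$ be an integer.
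Then $G$ has a $k$-cover if and only if $k$ is even or every piece of $G$ of Petersen type has a $1$-cover.
\label{main-r}
\end{thm}

In particular, Seymour's conjecture holds with $2$ replaced by a polynomial in $n$ that is independent of $r$.
Within a single piece, we may also prescribe members of the cover.

\begin{thm}
Let $G$ be a connected $r$-graph of order at least $4$ in which no nontrivial odd cut has exactly $r$ edges.
Let $M_1, \ldots, M_t$ be perfect matchings of $G$, where $t \ge 0$, and let $k \ge k_0(G) + t\alpha(G)$ be an integer.
If $k$ is even or $G$ is not of Petersen type, then the list $M_1, \ldots, M_t$ extends to a $k$-cover of $G$.
\label{main-ext}
\end{thm}

Theorems \ref{main-r} and \ref{main-ext} yield the following corollaries.
We write $\chi'$ and $\chi'_f$ for the chromatic index and the fractional chromatic index.

\begin{cor}
For every graph $H$ of order $n$ and every even $k \ge n^8$, we have $\chi'(kH) = \lceil k\chi'_f(H) \rceil$.
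\label{cor-index}
\end{cor}

\begin{cor}
Let $G$ and $M$ be as in Theorem \ref{fujisawa}.
Then for every integer $k \ge k_0(G) + \alpha(G)$, the matching $M$ is contained in a member of some $k$-cover of $G$.
\label{cor-ext}
\end{cor}

Section \ref{Proof} proves a theorem on matching covered graphs and derives Theorems \ref{main-cubic}--\ref{main-ext} from it.
Section \ref{relation} compares the argument with earlier work and proves the two corollaries.
Section \ref{sharpness} discusses sharpness.
We close this section with the terminology and the known results that we use.
\medskip

We identify a perfect matching with its incidence vector in $\mathbb{R}^{E(G)}$, and write $\one$ for the all-ones vector.
Let $\lin(G)$, $C(G)$, $L(G)$ and $S(G)$ be the sets of combinations of perfect matchings of $G$ with real, nonnegative real, integer and nonnegative integer coefficients, respectively.
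Thus $G$ has a $k$-cover if and only if $k\one \in S(G)$.
For $w \in \lin(G)$, the sum $w(\partial\{v\})$ is the same for all vertices $v$, and we denote it by $\deg(w)$.
For $X \subseteq V(G)$ with $|X|$ odd, the \textit{slack} of $w$ at $X$ is
\[
s_X(w) = w(\partial X) - \deg(w).
\]
This is linear in $w$.
If $M$ is a perfect matching and $G$ has order $n$, then $s_X(M)$ is an integer and
\begin{equation}
0 \le s_X(M) \le \min\{|\partial X|,\, n/2\} - 1.
\label{slack}
\end{equation}

\begin{thm}[Edmonds \cite{Ed}]
Let $G$ be a graph of even order.
A vector $w \in \mathbb{R}^{E(G)}$ belongs to $C(G)$ if and only if $w \ge 0$, the sums $w(\partial\{v\})$ have a common value $\deg(w)$, and $w(\partial X) \ge \deg(w)$ for every $X$ of odd size.
\label{edmonds}
\end{thm}

A connected graph with at least one edge is \textit{matching covered} if each edge lies in a perfect matching.
By Theorem \ref{edmonds}, an $r$-graph $G$ satisfies $\one \in C(G)$, so a connected $r$-graph is matching covered.
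The \textit{contractions} of an odd cut $\partial X$ are the graphs $G/X$ and $G/\ol{X}$, with loops deleted.
A vector on $E(G)$ restricts to a vector on each of them.
\medskip

An odd cut $\partial X$ of a matching covered graph $G$ is \textit{tight} if $s_X(M)=0$ for every perfect matching $M$.
Both contractions of a tight cut are matching covered.
Every perfect matching of $G$ restricts to a perfect matching of each contraction, and every perfect matching of a contraction extends to one of $G$.
A matching covered graph without nontrivial tight cuts is a \textit{brace} if it is bipartite, and a \textit{brick} otherwise.
Repeated contraction of nontrivial tight cuts decomposes $G$ into bricks and braces, and the outcome is unique up to parallel edges \cite{Lo}.

\begin{thm}[Edmonds, Lov\'{a}sz and Pulleyblank \cite{ELP}; Naddef \cite{Na}]
If $G$ is a matching covered graph with $b$ bricks, then $\dim \lin(G) = |E(G)| - |V(G)| + 2 - b$.
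\label{dimension}
\end{thm}

\begin{thm}[de Carvalho, Lucchesi and Murty \cite{CLM1}]
Let $G$ be a simple brick other than $K_4$, the triangular prism and the Petersen graph.
Then $G$ has an edge $e$ such that $G-e$ is matching covered and has exactly one brick, and this brick is not of Petersen type.
\label{clm}
\end{thm}

Finally, suppose that $G$ is connected, that $w \in C(G)$ is positive on every edge, and that $s_X(w)=0$.
Some component of $G[X]$ has odd order, and the edges leaving it already have weight at least $\deg(w) = w(\partial X)$.
Hence $G[X]$ has no other component.
The same holds for $G[\ol{X}]$.
Contracting a connected subgraph does not increase $d$.
Taking for $w$ the sum of all perfect matchings, or $\one$, we obtain the following.
\begin{itemize}
\item[(A)]
The parameter $d$ does not increase when we pass to a contraction of a tight cut, or of an odd $r$-edge cut in a connected $r$-graph.
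\end{itemize}

\section{Proof of Theorems \ref{main-cubic}, \ref{main-r} and \ref{main-ext}}
\label{Proof}
Let $\R$ be a list of perfect matchings of $G$, and let $\rho$ be its sum.
We call $\R$ a \textit{reserve} of $G$ if every $w \in L(G)$ with $w - \rho \in C(G)$ belongs to $S(G)$.
We call it a \textit{strong reserve} if every integer vector $w$ with $w - \rho \in C(G)$ belongs to $S(G)$.
The \textit{size} $|\R|$ counts members with repetition.
All three theorems are consequences of the following statement.

\begin{thm}
Every matching covered graph $G$ of order $n$ has a reserve of size at most $n\,d(G)^3/3$.
If $G$ is a brick or a brace, then the size can be taken to be at most $n\,d(G)^3/6$.
In both statements, the reserve can be taken to be strong if no brick of $G$ is of Petersen type.
\label{main}
\end{thm}
\noindent
\textit{Proof.}\quad
We begin with three reductions.

\begin{claim}
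Let $G_1$ and $G_2$ be the contractions of an odd cut $\partial X$, and let $w \in \lin(G)$ satisfy $s_X(w) = 0$.
Then $w \in S(G)$ if and only if the restriction of $w$ to $G_i$ belongs to $S(G_i)$ for $i=1,2$.
\label{glue}
\end{claim}
\noindent
\textit{Proof.}\quad
Suppose that $w$ is a sum of perfect matchings.
By (\ref{slack}), each of them has slack $0$ at $X$, and so restricts to perfect matchings of $G_1$ and $G_2$.

Conversely, write each restriction as a sum of perfect matchings.
Each of these matchings contains exactly one edge of $\partial X$, and each $f \in \partial X$ occurs exactly $w_f$ times in each of the two sums.
Pair the members of the two sums so that paired matchings use the same edge of $\partial X$.
The unions of the pairs are perfect matchings of $G$ with sum $w$.
\qed
\medskip

\begin{claim}
If the underlying simple graph $G'$ of $G$ has a (strong) reserve, then $G$ has a (strong) reserve of the same size.
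\label{parallel}
\end{claim}
\noindent
\textit{Proof.}\quad
For a vector $w$ on $E(G)$, let $w'$ be obtained by summing over each class of parallel edges.
This map sends $C(G)$ into $C(G')$ and $L(G)$ into $L(G')$.
Moreover, if $w$ is a nonnegative integer vector and $w' \in S(G')$, then $w \in S(G)$.
Indeed, the occurrences of an edge of $G'$ can be distributed among its copies as $w$ requires.
Hence we may lift the members of a reserve of $G'$ to $G$ arbitrarily.
\qed
\medskip

\begin{claim}
Let $J_1, \ldots, J_b$ be the bricks of a tight cut decomposition of a matching covered graph $G$, and let $\R_i$ be a reserve of $J_i$.
Then $G$ has a reserve of size $\sum_i |\R_i|$, which is strong if every $\R_i$ is strong.
\label{bricks}
\end{claim}
\noindent
\textit{Proof.}\quad
Extend each member of each $\R_i$ to a perfect matching of $G$, and let $\rho$ be the sum of all these extensions.
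Let $w$ be an integer vector with $w - \rho \in C(G)$, and assume that $w \in L(G)$ unless every $\R_i$ is strong.

Every perfect matching of $G$ restricts to a perfect matching of each brick and brace.
Hence the restriction $w_i$ of $w$ to $J_i$ is the sum of the members of $\R_i$ plus a vector of $C(J_i)$, and $w_i \in L(J_i)$ if $w \in L(G)$.
Thus $w_i \in S(J_i)$.
The restriction of $w$ to a brace is a nonnegative integer vector with equal sums at all vertices, so it is a sum of perfect matchings by K\"{o}nig's theorem.
Since $w$ has slack $0$ at every tight cut, repeated use of Claim \ref{glue} gives $w \in S(G)$.
\qed
\medskip

Next we treat the three graphs excluded in Theorem \ref{clm}.

\begin{claim}
The empty list is a strong reserve of $K_4$ and of the triangular prism, and it is a reserve of the Petersen graph $P$.
Moreover, if $w \in C(P)$ is an integer vector, then $2w \in S(P)$, and an odd multiple of $w$ belongs to $S(P)$ only if $w$ does.
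\label{small}
\end{claim}
\noindent
\textit{Proof.}\quad
Let $w$ be an integer vector in the cone, written as $w = \sum_i a_i M_i$ with $a_i \ge 0$, where $M_i$ runs over all perfect matchings.

In $K_4$ the three perfect matchings are disjoint, so every $a_i$ is an integer.
The prism has four perfect matchings.
Three of them contain a triangle edge that lies in no other perfect matching, so their coefficients are integers.
Since $\sum_i a_i = \deg(w)$, the fourth coefficient is an integer too.

The Petersen graph has six perfect matchings.
Every edge lies in exactly two of them, and any two of them share exactly one edge.
Hence the entries of $w$ are the numbers $a_i + a_j$ with $i \ne j$.
These determine the coefficients, since $2a_i = (a_i+a_j) + (a_i+a_h) - (a_j+a_h)$ for distinct $h,i,j$.
So the six matchings are linearly independent, which gives $L(P) \cap C(P) = S(P)$.
Also, either every $a_i$ lies in $\mathbb{Z}$ or every $a_i$ lies in $\mathbb{Z}+\frac12$.
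The last assertion follows.
\qed
\medskip

The next claim is the main step.
It shows that restoring a suitable edge increases the size of a reserve by only a polynomial additive term.

\begin{claim}
Let $G$ be a simple brick of order $n$ and let $d = d(G)$.
Let $e$ be an edge such that $H = G-e$ is matching covered and has exactly one brick.
If $H$ has a strong reserve $\R_H$, then $G$ has a strong reserve of size $|\R_H| + nd(d-1)/2$.
\label{step}
\end{claim}
\noindent
\textit{Proof.}\quad
We regard vectors on $E(H)$ as vectors on $E(G)$ that vanish at $e$.
By Theorem \ref{dimension}, $\dim \lin(G) = d$ and $\dim \lin(H) = d-1$.
Since $e$ lies in a perfect matching of $G$, it follows that
\begin{equation}
\lin(H) = \{v \in \lin(G) \mid v_e = 0\}.
\label{hyperplane}
\end{equation}
Choose $d-1$ perfect matchings of $H$ that form a basis of $\lin(H)$, and let $y$ be their sum.
Every coordinate and every slack takes nonnegative integer values on the members of this basis.
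If it vanishes on all of them, then it vanishes on $\lin(H)$.
Therefore
\begin{itemize}
\item[(B)]
$y_f \ge 1$ for every $f \in E(H)$, and for every $X$ of odd size, either $s_X(y) \ge 1$ or $s_X$ vanishes on $\lin(H)$.
\end{itemize}
Let $R = nd/2$, which is an integer since $n$ is even.
Let $\R$ consist of $\R_H$ together with $R$ copies of each member of the basis.
Then $\R$ has the required size, and its sum is $\rho_H + Ry$, where $\rho_H$ is the sum of $\R_H$.
\medskip

Let $w$ be an integer vector such that $u = w - \rho_H - Ry$ belongs to $C(G)$.
By Carath\'{e}odory's theorem, we can write
\[
u = \sum_{i=1}^{d} \lambda_i M_i,
\]
where the $M_i$ are perfect matchings of $G$ and $\lambda_i \ge 0$.
The sum of the $\lambda_i$ with $e \in M_i$ equals $u_e = w_e$, which is an integer.
Hence we can choose $\mu_i \in \{\lfloor \lambda_i \rfloor, \lceil \lambda_i \rceil\}$ for $1 \le i \le d$ so that the sum of the $\mu_i$ with $e \in M_i$ is also $w_e$.
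Put
\[
v = u - \sum_{i=1}^{d} \mu_i M_i = \sum_{i=1}^{d} (\lambda_i - \mu_i) M_i.
\]
Then $v \in \lin(G)$ and $v_e = 0$, and so $v \in \lin(H)$ by (\ref{hyperplane}).
Each of the $d$ coefficients $\lambda_i - \mu_i$ exceeds $-1$.
Together with (\ref{slack}), this gives
\[
v_f \ge -d \ge -R
\quad\mbox{and}\quad
s_X(v) \ge -d\cdot\frac{n}{2} = -R
\]
for every edge $f$ and every $X$ of odd size.

It now follows from (B) that $Ry+v$ is nonnegative and that $s_X(Ry+v) \ge 0$ whenever $s_X(y) \ge 1$.
For every other $X$ of odd size we have $s_X(Ry+v) = 0$, because $Ry+v \in \lin(H)$.
By Theorem \ref{edmonds}, $Ry + v \in C(H)$.
\medskip

Consider the integer vector
\[
w^* = w - \sum_{i=1}^{d} \mu_i M_i = \rho_H + (Ry + v).
\]
It vanishes at $e$ and satisfies $w^* - \rho_H \in C(H)$.
Since $\R_H$ is a strong reserve of $H$, we have $w^* \in S(H)$.
The $\mu_i$ are nonnegative integers, and hence $w \in S(G)$.
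\qed
\medskip

\begin{claim}
Every brick $G$ of order $n$ that is not of Petersen type has a strong reserve of size at most $n(d^3-d)/6$, where $d = d(G)$.
\label{induction}
\end{claim}
\noindent
\textit{Proof.}\quad
We use induction on $d$.
By Claims \ref{parallel} and \ref{small}, we may assume that $G$ is simple and is neither $K_4$ nor the prism.
Take an edge $e$ as in Theorem \ref{clm}, and let $J$ be the brick of $G-e$.
Then $J$ has at most $n$ vertices and is not of Petersen type, and (A) gives $d(J) \le d(G-e) = d-1$.
By the induction hypothesis and Claim \ref{bricks}, the graph $G-e$ has a strong reserve of size at most $nd(d-1)(d-2)/6$.
By Claim \ref{step}, $G$ has a strong reserve of size at most
\[
\frac{nd(d-1)(d-2)}{6} + \frac{nd(d-1)}{2} = \frac{n(d^3-d)}{6}.
\]
\qed
\medskip

The empty list is a strong reserve of every brace by K\"{o}nig's theorem.
It is a reserve of every brick of Petersen type by Claims \ref{parallel} and \ref{small}.
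Together with Claim \ref{induction}, this proves the theorem for bricks and braces.

Now let $G$ be any matching covered graph, and let its bricks have orders $n_1, \ldots, n_b$.
The two contractions of a cut in a graph of order $n'$ have $n'+2$ vertices in total, and so $\sum_i (n_i - 2) \le n-2$.
Since $n_i \ge 4$, we obtain $\sum_i n_i \le 2n$.
By (A) and Claim \ref{bricks}, $G$ has a reserve of size at most $\sum_i n_i\, d(G)^3/6 \le n\,d(G)^3/3$.
This reserve is strong if no brick is of Petersen type.
This proves Theorem \ref{main}.
\qed
\bigskip

\noindent
\textit{Proof of Theorem \ref{main-ext}.}\quad
Let $n$ be the order of $G$ and let $\alpha = \alpha(G)$.
Note that $\alpha \ge 1$.
We first show that
\begin{equation}
\alpha\one - M \in C(G) \quad\mbox{for every perfect matching $M$ of $G$.}
\label{interior}
\end{equation}
This vector is nonnegative and has equal sums at all vertices, so by Theorem \ref{edmonds} it suffices to consider a nontrivial odd cut $\partial X$.
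We have $|\partial X| > r$ and $|\partial X| \equiv r \pmod 2$, and hence $\sigma = s_X(\one) = |\partial X| - r$ is at least $2$.
By (\ref{slack}),
\[
s_X(M) \le \sigma + r - 1 \le \frac{r+1}{2}\,\sigma
\quad\mbox{and}\quad
s_X(M) \le \frac{n}{2} \le \frac{n}{4}\,\sigma.
\]
Thus $s_X(\alpha\one - M) \ge 0$, which proves (\ref{interior}).
\medskip

Since $\one \in C(G)$, every tight cut of $G$ has exactly $r$ edges.
So $G$ is a brick or a brace.
By Theorem \ref{main}, $G$ has a reserve $\R$ with $\alpha|\R| \le k_0(G)$, which is strong unless $G$ is of Petersen type.
Let $\rho$ be its sum, and let $w = k\one - M_1 - \cdots - M_t$.
Then
\[
w - \rho = \bigl(k - \alpha(t + |\R|)\bigr)\one + \sum_{i=1}^{t} (\alpha\one - M_i) + \sum_{M \in \R} (\alpha\one - M),
\]
which belongs to $C(G)$ by (\ref{interior}).

If $G$ is not of Petersen type, then $w \in S(G)$ because $\R$ is strong.
Otherwise $k$ is even.
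In that case $2\cdot\one \in S(G)$ by Claim \ref{small} and the proof of Claim \ref{parallel}.
Hence $w \in L(G)$, and again $w \in S(G)$.
Adding $M_1, \ldots, M_t$ to a list of perfect matchings with sum $w$ gives the desired $k$-cover.
\qed
\bigskip

\noindent
\textit{Proof of Theorem \ref{main-r}.}\quad
The vector $k\one$ has slack $0$ at every odd cut with $r$ edges.
By Claim \ref{glue}, $G$ has a $k$-cover if and only if each of its pieces has one.
Each piece $J$ has at least $4$ vertices and satisfies $k_0(J) \le k_0(G)$ by (A).
If $J$ is not of Petersen type, then it has a $k$-cover by Theorem \ref{main-ext} with $t=0$.
If $J$ is of Petersen type, then we sum over parallel edges as in the proof of Claim \ref{parallel} and apply Claim \ref{small}.
This shows that $J$ has a $k$-cover if and only if $k$ is even or $J$ has a $1$-cover.
\qed
\bigskip

\noindent
\textit{Proof of Theorem \ref{main-cubic}.}\quad
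We may assume that $G$ is connected and that $n \ge 4$.
Then $\alpha(G) \le 2$ and $d(G) \le n/2+1$, so $k_0(G) \le n(n+2)^3/24$.
The first assertion now follows from Theorem \ref{main-r}.
Both sides of a nontrivial $3$-edge cut in a cubic graph contain a cycle.
So a cyclically $4$-edge-connected cubic graph is its own only piece, and the second assertion follows as well.
\qed

\section{Relationship between the new and previous results}
\label{relation}
The idea of deleting the edges given by Theorem \ref{clm} one at a time is due to de Carvalho, Lucchesi and Murty \cite{CLM2}.
They used it to show that $L(G)$ has a basis consisting of perfect matchings; a polyhedral proof was given by Abdi, Cornu\'{e}jols, Liu and Silina \cite{ACLS}.
From such a basis one obtains a $k$-cover for large even $k$ in a standard way: round a fractional solution, and correct the rounding error by an integer combination of the basis.
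However, the coefficients of that combination are found by successive elimination, and the obvious bound on them is exponential.

Claim \ref{step} avoids this growth.
After each deletion we take a fresh Carath\'{e}odory decomposition of everything outside the reserve, and round it so that the next edge is used up exactly.
The error is then a combination of at most $d$ perfect matchings with coefficients in $(-1,1)$, whatever happened before.
So the costs of the steps add instead of multiplying.
\medskip

Theorem \ref{main} is a quantitative form of Lov\'{a}sz's theorem \cite{Lo} that $L(G)$ contains every integer vector of $\lin(G)$ when no brick of $G$ is of Petersen type.
To recover that theorem, let $w \in \lin(G)$ be an integer vector, let $\rho$ be the sum of a strong reserve, and let $y$ be the sum of all perfect matchings.
Then $w + Ny \in C(G)$ for a large integer $N$.
Hence $w + Ny + \rho \in S(G)$, and so $w \in L(G)$.
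\medskip

We now turn to the corollaries.
The Goldberg--Seymour theorem, proved by Chen, Jing and Zang \cite{CJZ}, states that every graph $H$ with maximum degree $\Delta$ satisfies $\chi'(H) \le \max\{\Delta+1, \lceil \chi'_f(H) \rceil\}$.
This determines $\chi'(H)$ unless $\chi'_f(H) = \Delta$.
Corollary \ref{cor-index} settles that remaining case for even multiples of polynomial size.
\medskip

\noindent
\textit{Proof of Corollary \ref{cor-index}.}\quad
Let $\Delta$ be the maximum degree of $H$; we may assume that $\Delta \ge 1$.
Clearly $\chi'(kH) \ge \lceil k\chi'_f(H) \rceil$.
If $\chi'_f(H) > \Delta$, then $\lceil k\chi'_f(H) \rceil \ge k\Delta+1$, and equality follows from the Goldberg--Seymour theorem.

Suppose that $\chi'_f(H) = \Delta$.
Take two copies of $H$, and join the two copies of each vertex $v$ by $\Delta - |\partial\{v\}|$ parallel edges.
Call the resulting $\Delta$-regular graph $G$.
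Write the all-ones vector of $H$ as a nonnegative combination of matchings with total weight $\Delta$.
Use each of these matchings in both copies, and match every uncovered vertex to its twin, sharing the weight equally among the parallel edges.
This shows that $\one \in C(G)$, so $G$ is a $\Delta$-graph.

The graph $G$ has $2n$ vertices, and its underlying simple graph has at most $n^2$ edges.
Hence $k_0 \le n^8/6$ for each component of order at least $4$, while components of order $2$ have a $1$-cover.
By Theorem \ref{main-r}, $G$ has a $k$-cover, and so $\chi'(kH) \le k\Delta$.
\qed
\bigskip

\noindent
\textit{Proof of Corollary \ref{cor-ext}.}\quad
We have $\lambda_c(G) \ge m(r-1)+1 \ge 2r+1 \ge 7$, so $G$ is connected and is not the Petersen graph.
Suppose that a nontrivial odd cut $\partial X$ has at most $r$ edges.
Then $|X| \ge 3$, so $G[X]$ has at least $r(|X|-1)/2 \ge |X|$ edges and contains a cycle.
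The same holds for $G[\ol{X}]$, which contradicts $\lambda_c(G) > r$.
Thus $G$ satisfies the hypotheses of Theorem \ref{main-ext}.
By Theorem \ref{fujisawa}, some perfect matching $M_1$ contains $M$, and we apply Theorem \ref{main-ext} with $t=1$.
\qed

\section{Sharpness}
\label{sharpness}
In this section we show that the conditions on parity and on cuts are necessary, and that the size of a reserve must grow at least linearly.
Let $Q$ be the cubic graph obtained from the Petersen graph by replacing one vertex with a triangle, and let $T$ be the vertex set of this triangle.
The only nontrivial $3$-edge cut of $Q$ is $\partial T$.
Deleting a vertex and its three neighbours from the Petersen graph leaves a $6$-cycle, so $Q$ has a perfect matching $M_T$ that contains $\partial T$.
Hence $Q$ has no nontrivial tight cut.
It is therefore a brick, and it is not of Petersen type.

\subsection{Sharpness of the conditions on parity and on cuts}
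The Petersen graph has no $1$-cover, so by Claim \ref{small} it has no $k$-cover for any odd $k$.
By Claim \ref{glue}, the same is true of $Q$.
Thus neither the exception of the Petersen graph nor the assumption of cyclic $4$-edge-connectivity can be dropped from the second assertion of Theorem \ref{main-cubic}.

Moreover, $s_T(k\one) = 0$ and $s_T(M_T) = 2$, so $M_T$ is not a member of any $k$-cover of $Q$.
Thus the condition on cuts in Theorem \ref{main-ext} is necessary even when $k$ is even.

\subsection{Sharpness of the size of a reserve}
For every $p \ge 2$, we construct a matching covered graph $G$ of order $12p$ in which every reserve has at least $p$ members.
Let $z$ be a vertex of $Q$ outside $T$ that is joined to $T$ by an edge $f$.
Take copies $Q_1, \ldots, Q_p$ of $Q$, and let $z_i$, $f_i$ and $T_i$ be the copies of $z$, $f$ and $T$ in $Q_i$.
Add new vertices $h, b_1, \ldots, b_{p-1}$, and put $b_0 = b_1$ and $b_p = b_{p-1}$.
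For each $i$, delete $z_i$ and reattach its three edges: $f_i$ to $h$, one of the others to $b_{i-1}$, and the last to $b_i$.
Let $G$ be the resulting graph, and let $X_i = V(Q_i) \setminus \{z_i\}$.

Deleting the $p$ new vertices leaves the $p$ odd components $G[X_i]$.
Hence every perfect matching of $G$ has exactly one edge in each $\partial X_i$.
Contracting all the sets $X_i$ gives a bipartite graph in which $h$ can be matched to any $X_j$, and every edge lies in one of the resulting perfect matchings.
Since $Q$ is matching covered, so is $G$, and its bricks are the copies of $Q$.
By the argument in Section \ref{relation}, every integer vector of $\lin(G)$ belongs to $L(G)$.
\medskip

Let $\R$ be a list of fewer than $p$ perfect matchings of $G$, with sum $\rho$.
Each member has exactly one edge at $h$, so some $f_i$ lies in no member.
Every member then has exactly one edge in $\partial T_i$.

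For each of the three edges of $\partial X_i$, choose a perfect matching of $G$ containing it.
Let $u$ be the sum of these three matchings, modified to take the value $1$ on every edge inside $X_i$.
Then $u \in C(G)$.
To see this, write the all-ones vector of $Q_i$ as a nonnegative combination of perfect matchings, and extend each of them outside $X_i$ by the chosen matching that has the same edge in $\partial X_i$.
Thus $w = \rho + u$ satisfies $w \in L(G)$ and $w - \rho \in C(G)$.

Suppose that $w \in S(G)$.
The vector $w$ has slack $0$ at $X_i$ and at $T_i$.
We contract $\ol{X_i}$ and then $T_i$, which gives the Petersen graph $P$.
By Claim \ref{glue}, the restriction of $w$ belongs to $S(P)$.
But this restriction is $\one$ plus a sum of perfect matchings of $P$.
Hence $\one \in L(P) \cap C(P) = S(P)$, a contradiction.
So $\R$ is not a reserve, and the bound in Theorem \ref{main} cannot be replaced by $o(n)$.

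\section{Conclusion}
\label{conclusion}
We have shown that every bridgeless cubic graph of order $n$ can be covered exactly and uniformly by $O(n^4)$ perfect matchings.
For all $r$-graphs, we have shown that above a polynomial threshold the only obstruction to a $k$-cover is the parity obstruction of the Petersen graph.
These results do not prove the Berge--Fulkerson Conjecture, and they do not give a value of $k$ that is independent of $n$.
\medskip

The lower bound of Section \ref{sharpness} concerns reserves that work for all lattice points, and it comes from a parity obstruction.
It does not apply to vectors whose entries are all even, for which Seymour's conjecture predicts that no reserve is needed at all.
A natural next step is to find, for such vectors, a reserve of sublinear size.
Our proof spends one step on each deleted edge, so this would seem to require a way of using up many edges at the same time.

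\end{document}
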